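# A (5/3 + ε)k-vertex kernel for Nonblocker in planar and H-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonblocker asks whether an $n$-vertex graph has a dominating set of size at most $n-k$. For every $\varepsilon>0$ we give a kernel with at most $(5/3+\varepsilon)k$ vertices on planar graphs and on every proper minor-closed class. The kernel is a subgraph of the input. This improves Kowalik's bound of $7k/4$. It also raises the lower bound on the kernel constant of Planar Dominating Set from $7/3$ to $5/2$, assuming $\mathrm P\ne\mathrm{NP}$. The main tool is a new inequality for vertex sets that are critical for domination. For unrestricted graphs we obtain a kernel with at most $(8k+2)/5$ vertices, improving $5k/3+3$.

## 1. Introduction

Graphs are finite and simple, and $\gamma(G)$ is the domination number. An instance $(G,k)$ of Nonblocker asks whether $\gamma(G)\le |V(G)|-k$. A *kernel on a class* $\mathcal C$ is a polynomial-time algorithm that takes an instance with $G\in\mathcal C$ and either decides it or returns an equivalent instance whose graph is again in $\mathcal C$. We measure its size by the number of vertices.

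### Previous results

To my knowledge, the best known bounds are the following.

* **Minor-closed classes.** Kowalik [8] gave a kernel with $7k/4$ vertices on every minor-closed class, in particular on planar graphs.
* **Planar Dominating Set.** Kowalik deduced that, unless $\mathrm P=\mathrm{NP}$, this problem has no kernel with $(7/3-\varepsilon)d$ vertices, where $d$ is the solution size. The earlier lower bound was $(2-\varepsilon)d$, due to Chen, Fernau, Kanj and Xia [3].
* **All graphs.** Dehne, Fellows, Fernau, Prieto and Rosamond [5] gave a kernel with $5k/3+3$ vertices, using the $2n/5$ domination bound of McCuaig and Shepherd [10]. Their algorithm identifies distant vertices, so it preserves neither planarity nor excluded minors.

Kowalik proves that his reduced graphs satisfy $\gamma\le 3n/7$. This is sharp. Attach a two-vertex path to a degree-two vertex of $K_{2,3}$. The resulting graph is reduced under his rules and has $n=7$ and $\gamma=3$. So a better analysis of his rules cannot improve the constant.

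### New results

**Theorem 1.** Let $\mathcal C$ be a minor-closed class that excludes $K_h$, and let $0<\varepsilon\le1$. Given an instance $(G,k)$ of Nonblocker with $G\in\mathcal C$, one can in time $2^{O(h^3/\varepsilon^2)}n^{O(1)}$ either decide it or compute an equivalent instance $(G',k')$ such that $G'$ is a subgraph of $G$, $k'\le k$, and
$$|V(G')|\le \left(\tfrac53+\varepsilon\right)k'.$$

**Corollary 2.** Unless $\mathrm P=\mathrm{NP}$, Planar Dominating Set has no kernel with $(5/2-\varepsilon)d$ vertices for any $\varepsilon>0$. The same holds on every proper minor-closed class on which Dominating Set is NP-hard.

The only minor-closed class not covered by Theorem 1 is the class of all graphs. There the constant can be made smaller.

**Theorem 3.** Nonblocker on arbitrary graphs has a kernel with at most $(8k+2)/5$ vertices.

Theorem 1 is the main result. Its proof uses only standard bipartite matching theory and the separator theorem of Alon, Seymour and Thomas. Theorem 3 is a short application of a theorem of Henning, Schiermeyer and Yeo [7] within the scheme of [5].

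### Method

We decompose the set that must be dominated into minimal pieces, called cores. We prove that a core $K$ can be dominated by about $(|K|+|N[K]|)/5$ vertices. If it needs more, its optimal solutions are flexible enough to dominate additional prescribed vertices at no cost (Theorem 7). A matching argument then either charges the excess to vertices outside the cores or finds a part of the instance that can be solved optimally.

The matching step follows the ideas of crown reductions [4] and of autarkies in satisfiability [1, 11]; see [6] for related work on Hitting Set. The recursive use of separators follows Lipton and Tarjan [9].

## 2. Cores

### Definitions

Fix a graph $G$. For $A\subseteq V(G)$, let $N[A]$ be the closed neighbourhood of $A$, and put
$$\partial A=N[A]\setminus A,\qquad N^2[A]=N[N[A]].$$
A set $D\subseteq V(G)$ *dominates* $A$ if $A\subseteq N[D]$. Let $\gamma(A)$ be the minimum size of such a set. A set attaining this minimum is *optimal for $A$*. It lies in $N[A]$, but not necessarily in $A$.

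Two sets $A,A'$ are *separated* if $N[A]\cap N[A']=\emptyset$, or equivalently $A'\cap N^2[A]=\emptyset$. The function $\gamma$ is additive on pairwise separated sets.

A nonempty set $K$ is a **core** if

1. $\gamma(K-v)=\gamma(K)-1$ for every $v\in K$, and
2. $K$ is not the union of two nonempty separated sets.

**Lemma 4.** Every set $A$ contains pairwise separated cores $K_1,\dots,K_c$, with $c\ge0$, such that $\gamma(A)=\sum_i\gamma(K_i)$.

*Proof.* Take an inclusion-minimal $A'\subseteq A$ with $\gamma(A')=\gamma(A)$. Partition it into as many pairwise separated nonempty sets $K_i$ as possible. Each $K_i$ satisfies condition 2. Removing a vertex of $K_i$ lowers $\gamma(A')$, so by additivity it lowers $\gamma(K_i)$, necessarily by exactly one. ∎

Let $A\subseteq B\subseteq V(G)$ with $A\neq\emptyset$. We call $A$ an **autarky in $B$** if some optimal set for $A$ dominates all of $B\cap N^2[A]$. Such an optimal set is a *witness*.

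**Lemma 5.** If $A$ is an autarky in $B$, then
$$\gamma(B)=\gamma(A)+\gamma(B\setminus N^2[A]).$$
If moreover $B$ is a core, then $A=B$.

*Proof.* Put $B'=B\setminus N^2[A]$. A witness together with an optimal set for $B'$ dominates $B$. The sets $A$ and $B'$ are separated. Hence
$$\gamma(B)\le\gamma(A)+\gamma(B')=\gamma(A\cup B')\le\gamma(B).$$
If $B$ is a core, condition 1 forces $B=A\cup B'$, and condition 2 then forces $B'=\emptyset$. ∎

The *excess* and the *capacity* of a core $K$ are
$$e(K)=5\gamma(K)-|K|-|N[K]|,\qquad q(K)=\max\{1,e(K)\}.$$
By definition,
$$5\gamma(K)\le |K|+|N[K]|+q(K).\tag{1}$$
We call $K$ **flexible** if every subset of $\partial K$ of size at most $q(K)$ is contained in an optimal set for $K$. We shall prove that every core is flexible.

### Building autarkies from flexible cores

Let $K_1,\dots,K_c$ be pairwise separated flexible cores contained in a set $B$. Put
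$$q_i=q(K_i),\qquad Z_i=(B\cap N^2[K_i])\setminus K_i.$$
For $I\subseteq[c]=\{1,\dots,c\}$, let $K_I$ and $Z_I$ be the corresponding unions, and let $q_I=\sum_{i\in I}q_i$. Since the cores are separated, each $Z_i$ is disjoint from $K_{[c]}$. Also $B\cap N^2[K_I]=K_I\cup Z_I$.

For each $z\in Z_i$ we fix a vertex $p_i(z)\in\partial K_i$ that dominates $z$. If $z\in\partial K_i$, we take $p_i(z)=z$. Otherwise $z$ is at distance two from $K_i$, and we take a neighbour of $z$ in $\partial K_i$.

An *assignment* of a set $Y\subseteq Z_I$ to $I$ is a map $f:Y\to I$ such that $z\in Z_{f(z)}$ for all $z\in Y$ and $|f^{-1}(i)|\le q_i$ for all $i\in I$. Applying flexibility to each core separately gives the following fact.

> **(∗)** If $f$ is an assignment of $Y$ to $I$, then some optimal set for $K_I$ contains $p_{f(z)}(z)$ for every $z\in Y$, and hence dominates $Y$. In particular, if $I\ne\emptyset$ and $Z_I$ has an assignment to $I$, then $K_I$ is an autarky in $B$.

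We obtain assignments from the following form of Hall's theorem.

**Lemma 6.** Let $Y_i\subseteq Z_i$ for $i\in[c]$, and write $Y_I=\bigcup_{i\in I}Y_i$. Let $I$ be inclusion-minimal among the nonempty sets with $|Y_I|\le q_I$. Then $Y_I$ has an assignment $f$ to $I$. Moreover, for any one given $i\in I$ and $a\in Y_i$, we may require $f(a)=i$.

*Proof.* For a nonempty $T\subseteq Y_I$, let $J=\{j\in I:Y_j\cap T\ne\emptyset\}$. If $J=I$, then $|T|\le q_J$, and this is strict when $T\ne Y_I$. If $J\ne I$, then $I\setminus J$ is a nonempty proper subset of $I$, and minimality gives
$$|T|\le |Y_I|-|Y_{I\setminus J}|<q_I-q_{I\setminus J}=q_J.$$
So Hall's condition with capacities $q_j$ holds, and it is strict for every nonempty $T\neq Y_I$. It therefore still holds after deleting $a$ and lowering $q_i$ by one. This proves both statements. ∎

### The core inequality

**Theorem 7.** Let $K$ be a core in any graph. Then:

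(a) $|K|\ge 2\gamma(K)-1$.

(b) Unless $K$ consists of a single isolated vertex of the graph, $e(K)\le 2$. That is,
$$5\gamma(K)\le 2|K|+|\partial K|+2.$$

(c) $K$ is flexible.

Part (a) is known. It follows from the hypergraph form of a theorem of Gallai; see Stehlík [12]. We include its short proof. When $\partial K=\emptyset$, part (b) follows from [10]. The point of (b) is that a boundary vertex counts only half as much as a vertex of $K$.

*Proof.* We prove the three statements together, for all graphs, by induction on $|K|+|N[K]|$. If $K$ contains an isolated vertex of the graph, then by condition 2 it consists of that vertex, and the statements are trivial. So assume it contains none. Write $g=\gamma(K)$.

Suppose $K_1,\dots,K_c$ are pairwise separated cores whose union is a proper subset of $K$. By induction they satisfy (a) and are flexible, so we may use the notation above with $B=K$. We then have
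$$|Z_I|\ge q_I+1\qquad\text{for every nonempty }I\subseteq[c].\tag{2}$$
Otherwise, take a minimal nonempty $I$ with $|Z_I|\le q_I$. By Lemma 6 and (∗), the proper subset $K_I$ is an autarky in $K$. This contradicts Lemma 5.

**Proof of (a).** Choose $v\in K$ and apply Lemma 4 to $K-v$. We get cores with $\sum_i\gamma(K_i)=g-1$. If $c=0$, then $g=1$ and we are done. Otherwise (2) gives
$$|K|\ge\sum_i|K_i|+|Z_{[c]}|\ge \bigl(2(g-1)-c\bigr)+(c+1)=2g-1.$$

**Proof of (b).** If $\partial K$ dominates $K$, then $|\partial K|\ge g$. Together with (a), this gives $2|K|+|\partial K|\ge5g-2$, as required.

Otherwise some $y\in K$ satisfies $N[y]\subseteq K$. We have $\gamma(K\setminus N[y])=g-1$. The upper bound follows from condition 1, and the lower bound follows by adding $y$ to an optimal set.

Apply Lemma 4 to $K\setminus N[y]$ to get cores $K_1,\dots,K_c$. Put $R=K\setminus K_{[c]}$. Then $R$ contains both $N[y]$ and $Z_{[c]}$. We claim that
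$$|R|\ge q_{[c]}+2.\tag{3}$$

If $c=0$, this holds because $|N[y]|\ge2$. Suppose that $c\ge1$ and that (3) fails. Put $Y_i=Z_i\setminus\{y\}$. Then $|Y_{[c]}|\le|R|-1\le q_{[c]}$, so there is a minimal nonempty $I$ with $|Y_I|\le q_I$. By (2), we must have $y\in Z_i$ for some $i\in I$.

Since $K_i$ avoids $N[y]$, we have $y\notin N[K_i]$. So $a=p_i(y)$ is a neighbour of $y$ in $\partial K_i$. Since $N[y]\subseteq K$, the vertex $a$ lies in $K$. Hence $a\in Y_i$ and $p_i(a)=a$.

Lemma 6 gives an assignment $f$ of $Y_I$ to $I$ with $f(a)=i$. By (∗), some optimal set for $K_I$ dominates $Y_I$ and contains $a$. This set also dominates $y$, so it dominates all of $Z_I$. Thus the proper subset $K_I$ is an autarky in $K$, contradicting Lemma 5. This proves (3).

The sets $N[K_i]$ are pairwise disjoint subsets of $N[K]\setminus\{y\}$. Summing (1) over the cores and using (3), we get
$$5(g-1)\le(|K|-|R|)+(|N[K]|-1)+q_{[c]}\le |K|+|N[K]|-3.$$
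Hence $e(K)\le2$.

**Proof of (c).** By (b), $q(K)\le2$. Let $w\in\partial K$, and let $v\in K$ be a neighbour of $w$. Adding $w$ to an optimal set for $K-v$ gives an optimal set for $K$. So every single boundary vertex lies in an optimal set.

It remains to treat two distinct vertices $w,w'\in\partial K$ when $e(K)=2$. Suppose no optimal set for $K$ contains both. Form a graph $G^*$ by identifying $w$ and $w'$ into one vertex $w^*$. Write $\gamma^*$ for domination in $G^*$. Clearly $\gamma^*(A)\le\gamma(A)$ for every $A\subseteq K$.

We claim that $\gamma^*(K)=g$. Suppose a set $D$ of size at most $g-1$ dominates $K$ in $G^*$. Then $w^*\in D$, since otherwise $D$ would dominate $K$ in $G$. Replacing $w^*$ by $w$ and $w'$ gives an optimal set for $K$ in $G$ that contains both, a contradiction.

So $K$ satisfies condition 1 in $G^*$. It also satisfies condition 2, since closed neighbourhoods that meet in $G$ still meet in $G^*$. Thus $K$ is a core of $G^*$, and it is not an isolated vertex. Its closed neighbourhood has lost one vertex, so its excess in $G^*$ is $3$. This contradicts (b), which holds for $K$ in $G^*$ by induction. ∎

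## 3. The kernel

Suppose an operation lowers the number of vertices by $m$ and lowers $\gamma(G)$ by exactly $t$, where $t\le m$ is known. Then $(G,k)$ is equivalent to $(G',k')$ with $k'=k-m+t\le k$. All our rules have this form, and $k$ is always updated in this way.

A *leaf* is a vertex of degree one, and a *support* is a neighbour of a leaf. Let $L$ be the set of leaves and $S$ the set of supports. Each rule is used only when the earlier ones do not apply. The first two are similar to rules in [8].

**Rule 1.** Delete a component with at most two vertices.

This lowers $\gamma(G)$ by one. When Rule 1 does not apply, $L\cap S=\emptyset$. Replacing leaves by their supports then shows that some minimum dominating set contains $S$.

**Rule 2.** If $s\ne s'$ are supports and $sv$ is an edge with $v\in N[s']$, delete the edge $sv$.

A dominating set that contains $S$ remains dominating, and deleting an edge cannot lower $\gamma(G)$. So $\gamma(G)$ is unchanged.

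Now suppose neither rule applies, and let $n=|V(G)|$. The sets $N[s]$ for $s\in S$ are pairwise disjoint, and each has at least three vertices. Put
$$B=V(G)\setminus N[S].$$
Every vertex of $B$ has degree at least two, and $N[B]$ avoids $N[L]=L\cup S$. Therefore $|B|\le n-3|S|$ and $|N[B]|\le n-2|S|$, which gives
$$|B|+|N[B]|\le 2n-5|S|.\tag{4}$$
The sets $L$ and $B$ are separated, and $\gamma(L)=|S|$. Also, $S$ together with an optimal set for $B$ dominates $G$. Hence
$$\gamma(G)=|S|+\gamma(B).\tag{5}$$

**Rule 3.** Suppose we are given an autarky $A$ in $B$ with a witness $D$. Put $U=D\setminus A$. For each $u\in U$, choose $a_u\in A$ with $N[a_u]\cap D=\{u\}$, and let $P=\{a_u:u\in U\}$. Delete all vertices of $N[A]\setminus(U\cup P)$. Then, for each $u\in U$, delete all edges at $a_u$ except $ua_u$.

The vertices $a_u$ exist because $D$ is optimal for $A$. They are distinct and lie outside $D$.

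**Lemma 8.** Rule 3 produces a proper subgraph $G'$ of $G$. It deletes at least $|D\cap A|$ vertices, and $\gamma(G')=\gamma(G)-|D\cap A|$.

*Proof.* All vertices of $D\cap A$ are deleted. If there are none, then $U\neq\emptyset$, and each $a_u$ loses an edge because its degree was at least two. So $G'$ is a proper subgraph.

Put $B'=B\setminus N^2[A]$. By (5) and Lemma 5,
$$\gamma(G)=|S|+|D|+\gamma(B').$$
It therefore suffices to show that $\gamma(G')=|S|+|U|+\gamma(B')$.

The sets $L\cup S$, $N[A]$ and $N[B']$ are pairwise disjoint. In particular, the rule does not change the neighbourhood of any vertex in $L\cup B'$. In $G'$, the sets $L$, $P$ and $B'$ are pairwise separated. Dominating them requires $|S|$, $|U|$ and $\gamma(B')$ vertices respectively. This proves the lower bound.

For the upper bound, take $S\cup U$ together with an optimal set for $B'$. A vertex $v$ of $G'$ outside $B'$ falls into one of three cases, with neighbourhoods taken in $G$.

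* If $v\in N[S]$, then $S$ still dominates $v$, since no edge joins $S$ to $P$.
* If $v\in N[A]$, then $v\in U\cup P$, so $U$ dominates $v$.
* If $v\in(B\cap N^2[A])\setminus N[A]$, then $v$ has a neighbour in the witness $D$. This neighbour is not in $A$, so it is in $U$, and the edge between them survives.

So the chosen set dominates $G'$. ∎

**Lemma 9.** Suppose Rules 1 and 2 do not apply. Let a set $X\subseteq V(G)$ be given such that every component of $G-X$ has at most $r$ vertices. In time $2^{O(r)}n^{O(1)}$ one can find either an autarky in $B$ with a witness, or a dominating set of $G$ of size at most $2n/5+|X|$.

*Proof.* For the vertex set $C$ of each component of $G-X$, put $A_C=(B\cap C)\setminus N[X]$. Then $N[A_C]\subseteq C$, so the sets $A_C$ are pairwise separated. Apply Lemma 4 to each of them. In total we get pairwise separated cores $K_1,\dots,K_c\subseteq B$ with
$$\sum_i\gamma(K_i)=\sum_C\gamma(A_C).$$
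The cores, their capacities, and all optimal sets needed below can be found by exhaustive search within single components. By Theorem 7, the cores are flexible.

Form a bipartite graph with $q_i$ copies of each index $i$ on one side and $Z_{[c]}$ on the other. Join each copy of $i$ to all of $Z_i$. Compute a maximum matching.

*Case 1: some copy is unmatched.* Let $I$ be the set of indices that have a copy reachable from it by an alternating path. The trivial path is allowed, so $I\neq\emptyset$. Every $z\in Z_I$ is reachable as well. Since the matching is maximum, $z$ is matched, and its partner is reachable. So the matching gives an assignment of $Z_I$ to $I$. By (∗), $K_I$ is an autarky in $B$, and we compute a witness core by core.

*Case 2: every copy is matched.* Then $q_{[c]}\le|Z_{[c]}|\le |B|-|K_{[c]}|$. By (1) and (4),
$$5\sum_i\gamma(K_i)\le |K_{[c]}|+|N[B]|+q_{[c]}\le|B|+|N[B]|\le2n-5|S|.$$
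The union of $S$, $X$ and optimal sets for all the $A_C$ dominates $G$. Its size is at most $2n/5+|X|$. ∎

### Proof of Theorem 1

We use the separator theorem of Alon, Seymour and Thomas [2]. In a $K_h$-minor-free graph with $m$ vertices, one can find in polynomial time a set of at most $h^{3/2}\sqrt m$ vertices whose removal leaves components with at most $2m/3$ vertices each.

Apply this recursively to every component with more than $r$ vertices, and let $X$ be the set of all removed vertices. When a component of size $m$ is split, charge $h^{3/2}/\sqrt m$ to each of its vertices. The split components containing a fixed vertex, listed from last to first, have sizes greater than $r,\ \frac32r,\ (\frac32)^2r,\dots$. Hence
$$|X|\le \frac{h^{3/2}n}{\sqrt r}\sum_{j\ge0}\left(\tfrac23\right)^{j/2}\le\frac{6h^{3/2}n}{\sqrt r}.$$
Set
$$\delta=\frac{9\varepsilon}{25+15\varepsilon},\qquad r=\left\lceil \frac{36h^3}{\delta^2}\right\rceil.$$
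Then $|X|\le\delta n$ and $(3/5-\delta)^{-1}=5/3+\varepsilon$.

The algorithm is as follows.

1. Apply Rules 1 and 2 exhaustively.
2. Compute $X$ for the current graph and apply Lemma 9.
3. If an autarky is found, apply Rule 3 and return to step 1. Otherwise stop.

Every rule produces a proper subgraph. So the graph stays in $\mathcal C$, and there are at most $|V(G)|+|E(G)|$ rule applications. This gives the stated running time.

At the end we have an equivalent instance $(G',k')$ with $k'\le k$ and
$$\gamma(G')\le\left(\tfrac25+\delta\right)n',\qquad\text{where } n'=|V(G')|.$$
If $k'\le(3/5-\delta)n'$, the answer is yes. Otherwise $n'<(5/3+\varepsilon)k'$, and we return $(G',k')$. ∎

**Remark.** We may assume $k\le n$. Choosing $r=\lceil\log_2 n\rceil$ keeps the running time polynomial. For fixed $h$, it gives a single kernel with $5k/3+O(k/\sqrt{\log k})$ vertices.

### Proof of Corollary 2

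This is the duality argument of [3]. Suppose Dominating Set on $\mathcal C$ has a kernel with $\alpha d$ vertices, where $0<\alpha<5/2$. By Theorem 1, Nonblocker on $\mathcal C$ has a kernel with $\beta k$ vertices for some $\beta$ satisfying $1/\alpha+1/\beta>1$.

Consider an $n$-vertex instance with $0<d<n$, as all other instances are trivial. The inequalities $\alpha d\ge n$ and $\beta(n-d)\ge n$ cannot both hold, since together they give $n\ge(1/\alpha+1/\beta)n$. So one of the two kernels either decides the instance or strictly reduces its number of vertices.

Repeating this at most $n$ times solves Dominating Set on $\mathcal C$ in polynomial time. If the problem is NP-hard on $\mathcal C$, as it is on planar graphs, then $\mathrm P=\mathrm{NP}$. ∎

## 4. Arbitrary graphs: proof of Theorem 3

We use two definitions from [7].

* A vertex $x$ is a *bad cut-vertex* if some component of $G-x$ is an induced 4-cycle in which $x$ has at least one and at most three neighbours.
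* A *special cycle* is a 5-cycle in which, of any two consecutive vertices, at least one has degree two in $G$.

**Theorem (Henning, Schiermeyer and Yeo [7]).** Let $G$ be a connected graph with $n\ge14$ vertices and minimum degree at least two. If $G$ has no special cycle and no bad cut-vertex, then $\gamma(G)\le3n/8$.

We apply the following rules exhaustively, always using the first one that applies. Rule G2 appears in [8], and G4 is the catalytic rule of [5].

**G1.** Delete a component with at most 13 vertices. Its domination number is found by exhaustive search.

**G2.** If $v_1v_2v_3v_4$ is a path on four distinct vertices with $\deg v_2=\deg v_3=2$, contract it to one vertex $v$.

This lowers $\gamma$ by exactly one. Take a dominating set of the new graph. If it contains $v$, replace $v$ by $v_1$ and $v_4$. Otherwise, by symmetry, it contains a neighbour of $v_1$, and we add $v_3$. In both cases we get a dominating set of the old graph with one more vertex.

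Conversely, let $D$ dominate the old graph. If $D$ has at least two vertices on the path, replace them by $v$. Otherwise, by symmetry, its only vertex on the path is $v_2$. Then $v_4$ is dominated from outside the path, so $D-v_2$ dominates the new graph.

**G3.** If $x$ is a bad cut-vertex with 4-cycle $C$, replace $C$ by a leaf attached to $x$.

This lowers $\gamma$ by exactly one. No single vertex dominates $C$, so every dominating set has at least two vertices in $V(C)\cup\{x\}$. They can be replaced by $x$ and the vertex of $C$ opposite a neighbour of $x$. Thus both graphs have minimum dominating sets containing $x$. Once $x$ is chosen, $C$ needs exactly one more vertex, while the leaf needs none.

**G4.** If $\ell\ne\ell'$ are leaves with supports $s$ and $s'$, delete $\ell'$. If $s\ne s'$, also identify $s$ with $s'$.

The old graph has a minimum dominating set containing $s$ and $s'$, and the new graph has one containing the support of $\ell$. So $\gamma$ drops by one if $s\ne s'$ and is unchanged otherwise.

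Every rule reduces the number of vertices by at least one, and by at least the drop in $\gamma$. So in polynomial time we reach an equivalent instance $(G',k')$ with $k'\le k$ to which no rule applies. All components of $G'$ have at least 14 vertices, and $G'$ has at most one leaf.

If $G'$ has a leaf $\ell$ with support $s$, form $G^+$ by adding a vertex $\ell^+$ adjacent to $\ell$ and $s$. Otherwise let $G^+=G'$. Then $\gamma(G^+)=\gamma(G')$, and $G^+$ has minimum degree at least two.

The vertices $\ell$ and $\ell^+$ lie on no 4-cycle or 5-cycle. A special cycle of $G^+$ would therefore lie in $G'$. It would have two consecutive vertices of degree two, so G2 would apply. Likewise, a bad cut-vertex of $G^+$ would be a bad cut-vertex of $G'$, so G3 would apply.

The theorem of [7] now applies to each component of $G^+$. With $n'=|V(G')|$, it gives $\gamma(G')\le3(n'+1)/8$. If $8k'\le5n'-3$, the answer is yes. Otherwise $5n'\le8k'+2\le 8k+2$. ∎
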